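\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lie}{\mathbf{Lie}}
\newcommand{\Ass}{\mathbf{Assoc}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\FOLie}{FOLie}
\DeclareMathOperator{\FLie}{FLie}
\DeclareMathOperator{\FRLie}{FRLie}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

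\title[Higher Jacobi identities and the PBW theorem]{Higher Jacobi identities and the PBW theorem in symmetric tensor categories in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etingof proved that an operadic Lie algebra in the Verlinde category $\Ver_p$ is a Lie algebra, and satisfies the PBW theorem, as soon as it satisfies the $p$-Jacobi identity. He asked whether this identity defines Lie algebras in every symmetric tensor category of characteristic $p$. We show that it does not, for any $p$, and we find what replaces it. Namely, Lie algebras are defined by one identity in each of the degrees $p,p^3,p^4,p^5,\dots$, and none of these identities follows from the others. The identity of degree $p^2$, on the other hand, always follows from the one of degree $p$. The examples which prove independence lie in the higher Verlinde categories. We also extend Etingof's theorem to all quasi-semisimple categories, with no growth assumption.
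\end{abstract}

\maketitle

\section{Introduction}

In this paper we find a complete and independent system of identities for Lie algebras in symmetric tensor categories of characteristic $p>0$.

Let $L$ be an operadic Lie algebra in such a category, i.e., an object with a skew-symmetric bracket satisfying the Jacobi identity. Let $E_n(L)$ be the degree $n$ part of the kernel of the map from the free operadic Lie algebra $\FOLie(L)$ to the tensor algebra $TL$. Let $\beta^L:\FOLie(L)\to L$ be the evaluation map. In \cite{E}, Etingof considered the following conditions:

(1) $L$ is PBW, i.e., $SL\to{\rm gr}\,U(L)$ is an isomorphism;

(2) $L$ is a Lie algebra, i.e., $\beta^L|_{E_n(L)}=0$ for all $n$;

(3) $L$ satisfies the $p$-Jacobi identity $\beta^L|_{E_p(L)}=0$.

One always has (1)$\Rightarrow$(2)$\Rightarrow$(3). The main result of \cite{E} (Theorem 6.6 and Corollary 6.7) says that the three conditions are equivalent in categories with a symmetric tensor functor to $\Ver_p$. By \cite{CEO}, these are the Frobenius exact categories of moderate growth. Question 6.9 of \cite{E} asks whether (2) implies (1), and whether (3) implies (2), in general. Theorem 7.9 of \cite{E} gives (2)$\Rightarrow$(1) in quasi-semisimple categories, i.e., those where the symmetric algebra functor preserves injections. Further results in that setting are in Section 2 of \cite{A+}, where the term ``Lie algebra'' refers to (1). Outside that setting, Kaufer's PBW theorem \cite{K} gives (3)$\Rightarrow$(1) in the category $\Ver_4^+$.

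We settle the relation between (2) and (3). Call the condition
$$
J_r:\qquad \beta^L|_{E_{p^r}(L)}=0
$$
the {\it $p^r$-Jacobi identity}, so that (3) is $J_1$. Our main result, Theorem \ref{main}, has three parts.

First, in any symmetric tensor category, $L$ is a Lie algebra if and only if it satisfies $J_1,J_3,J_4,J_5,\dots$. In particular, $J_2$ is not needed: it follows from $J_1$.

Second, for every $p$ this list cannot be shortened. For each $r\ge 3$ we construct an operadic Lie algebra which fails $J_r$ and satisfies all the other $J_s$. It lies in the higher Verlinde category $\Ver_{p^{r+1}}$ of \cite{BEO}. Thus (3) does not imply (2), and no finite set of identities $J_r$ does. We note that every finite symmetric tensor category admits a tensor functor to a higher Verlinde category (\cite{CF2}).

Third, (1), (2) and (3) are equivalent in every quasi-semisimple category. We do not study the implication (2)$\Rightarrow$(1) outside this class.

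The examples come from an object $Z$ with a nonzero vector $x:\one\to Z$ such that $x^{p^r}\in TZ$ is a Lie element, while $x^{p^{r-1}}$ is not, even after $x$ is made central. The element $x^{p^r}$ then defines a central extension of the free Lie algebra on $Z/\one$ which the $p$-Jacobi identity does not detect. To find $Z$, we study the $S_n$-modules $\Hom(P,X^{\otimes n})$ for projective $P$, and their restrictions to transitive elementary abelian subgroups. This point of view is taken from \cite{C,CF1}. We also use results of Arone and Dwyer \cite{AD} and of Brantner and Mathew \cite{BM} on the cohomology of $S_n$ with coefficients in the Lie representation.

The paper is arranged as follows. Section 2 reduces the axioms of a Lie algebra to prime power degrees. Section 3 studies the obstructions to the PBW theorem and contains the proofs of the positive results. Section 4 attaches operadic Lie algebras to pointed objects. Section 5 deals with tensor powers in the higher Verlinde categories. In Section 6 we construct $Z$ and prove the main theorem.

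\section{Free Lie algebras}

\subsection{Notation}
We fix an algebraically closed field $\kk$ of characteristic $p>0$ and a symmetric tensor category $\C$ over $\kk$ (\cite{EGNO}). Algebras may be ind-objects. For an object with an action of a finite group $G$, the homology and the Tate cohomology of $G$ are defined by means of finitely generated free resolutions over $\kk G$. They are objects of $\C$ and have the usual formal properties. We often write morphisms using elements.

By a {\it Young subgroup} of $S_n$ we mean a subgroup $S_a\times S_b$ with $a+b=n$ and $a,b\ge1$. If $n$ is not a power of $p$, then some Young subgroup has index prime to $p$. If $n=pm$ is a power of $p$, then $S_m\wr S_p$ has index prime to $p$. This index is the number of partitions of $[1,n]$ into $p$ blocks of size $m$.

Let $\Lie_n\subset\Ass_n=\kk S_n$ be the spaces of multilinear Lie and associative polynomials in $z_1,\dots,z_n$. The module $\Lie_n$ is free over $\kk S_{n-1}$. As in \cite{E}, Sections 4 and 7.4, we set
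$$
\FOLie_n(V)=(V^{\otimes n}\otimes\Lie_n)_{S_n},\qquad
\FRLie_n(V)=(V^{\otimes n}\otimes\Lie_n)^{S_n}\subset V^{\otimes n}.
$$
The map $\FOLie_n(V)\to V^{\otimes n}$ is the norm map between these objects. Its kernel is $E_n(V)$ and its image is $\FLie_n(V)$. Thus
\begin{equation}\label{tate}
\begin{aligned}
E_n(V)&=\widehat H^{-1}(S_n,V^{\otimes n}\otimes\Lie_n),\\
\FRLie_n(V)/\FLie_n(V)&=\widehat H^{0}(S_n,V^{\otimes n}\otimes\Lie_n).
\end{aligned}
\end{equation}
A subobject of an associative algebra which is closed under the commutator is a Lie algebra (\cite{E}, Proposition 4.7).

Let $\Pi$ be a partition of the letters $z_i$ into at least two blocks. Sending a word to the collection of its subwords in the blocks gives a map
$$
\pi_\Pi:\Ass_n\to\bigotimes_{B\in\Pi}\Ass_{|B|}.
$$
It comes from an algebra homomorphism under which letters from different blocks commute. Hence $\pi_\Pi(\Lie_n)=0$. In particular, for $n\ge2$ the augmentation descends to a map $\varepsilon:\Ass_n/\Lie_n\to\kk$.

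\subsection{Reduction to prime power degrees}

\begin{lemma}\label{elim}
Let $L$ be an operadic Lie algebra with $\beta^L|_{E_i(L)}=0$ for all $i<n$.

(i) For any morphism $V_1\oplus V_2\to L$, the map $E_n(V_1\oplus V_2)\to L$ vanishes in all bidegrees $(a,b)$ with $a,b\ge1$.

(ii) If $n$ is not a power of $p$, then $\beta^L|_{E_n(L)}=0$.
\end{lemma}

\begin{proof}
(i) Map $V:=TV_1\otimes V_2$ to $\FOLie(V_1\oplus V_2)$ by the iterated adjoint action. Then $\FOLie(V)$ maps onto the part of positive degree in $V_2$, and $TV\to T(V_1\oplus V_2)$ is injective. Indeed, for vector spaces this follows from Lazard elimination (\cite{Re}, Chapter 0). Taking multilinear parts, we get a surjection and an injection of $S_a\times S_b$-modules. The injection splits, as its source is free. So both statements hold in $\C$.

Hence the part of $E_n(V_1\oplus V_2)$ of bidegree $(a,b)$ lies in the image of $E_b(V)$. Since $b<n$, it maps to zero in $L$.

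(ii) Compose the map $E_n(L)\to E_n(L\oplus L)$ induced by the diagonal, the projection to bidegree $(a,n-a)$, and the map to $E_n(L)$ induced by addition. The result is multiplication by $\binom na$, which is nonzero for some $0<a<n$. Now apply (i).
\end{proof}

\subsection{The degree $p$}
Put $h(V):=H_1(S_p,V^{\otimes p})$. Part (ii) of the next lemma is a variant of the long exact sequence for the Frobenius functor from \cite{EO}.

\begin{lemma}\label{degp}
(i) We have $\Ass_p/\Lie_p=\kk\oplus Q$, where $Q={\rm Ker}\,\varepsilon$ is projective and $Q_{S_p}=0$.

(ii) Let $0\to V'\to V\to V''\to0$ be exact. Then $S^pV'\to S^pV$ is injective if and only if $h(V)\to h(V'')$ is surjective.
\end{lemma}

\begin{proof}
(i) By the classical PBW theorem, $Q$ is filtered by modules induced from stabilizers of partitions of $[1,p]$ into $i$ blocks, $1<i<p$. These groups have order prime to $p$. So $Q$ is projective, hence injective, and splits off. Finally, the coinvariants of $\Ass_p/\Lie_p$ have dimension at most $1$.

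(ii) The kernel of $V^{\otimes p}/(V')^{\otimes p}\to (V'')^{\otimes p}$ is filtered by objects induced from Young subgroups, so it has no Tate cohomology. We get an exact sequence
$$
h(V)\to h(V'')\to\widehat H^{-1}(S_p,(V')^{\otimes p})\to\widehat H^{-1}(S_p,V^{\otimes p}).
$$
The last two terms are the kernels of the norm on $S^pV'$ and $S^pV$. Since $(V')^{\otimes p}\subset V^{\otimes p}$, the last map has the same kernel as $S^pV'\to S^pV$.
\end{proof}

\section{Obstructions to the PBW theorem}

\subsection{The obstruction maps}
The following construction is a homological form of the classical proof of the PBW theorem; cf. \cite{H} for Lie algebras over commutative rings.

Let $L$ be an operadic Lie algebra. On $L^{\otimes i}$, let $s_j$ be the transposition of the factors $j,j+1$, and let $b_j:L^{\otimes i}\to L^{\otimes (i-1)}$ be the bracket of these factors. Let $U_n$ be the quotient of $\bigoplus_{i\le n}L^{\otimes i}$ by the images of all the maps $\Id-s_j-b_j$ on $L^{\otimes i}$, $i\le n$. Then $U_1=\one\oplus L$, the cokernel of $U_{n-1}\to U_n$ is $S^nL$, and $U(L)=\varinjlim U_n$. So $L$ is PBW if all the maps $U_{n-1}\to U_n$ are injective.

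\begin{lemma}\label{action}
Let $n\ge2$ and $N_n:=L^{\otimes n}\oplus U_{n-1}$.

(i) The formula $s_j(t,u)=(s_jt,u+b_jt)$ defines an action of $S_n$ on $N_n$, whose coinvariants are $U_n$.

(ii) Let $\theta:L^{\otimes n}\otimes\Ass_n\to N_n$ be the equivariant morphism with $\theta(t\otimes z_1\cdots z_n)=(t,0)$. Then $\theta=(0,\beta^L)$ on $L^{\otimes n}\otimes\Lie_n$.
\end{lemma}

\begin{proof}
By definition, $U_n$ is the quotient of $N_n$ by the images of the maps $\Id-s_j$. The Coxeter relations and the identity (ii) hold after projection to $L^{\otimes n}$, and also after projection to $U_n$. So they hold whenever $U_{n-1}\to U_n$ is injective. By the classical PBW theorem, this is the case for the ordinary free Lie algebra on $z_1,\dots,z_n$. The identities in question are multilinear, so their validity for $t=z_1\otimes\dots\otimes z_n$ in this algebra implies their validity in every operadic Lie algebra.
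\end{proof}

The exact sequence $0\to U_{n-1}\to N_n\to L^{\otimes n}\to0$ of $S_n$-objects now gives an exact sequence
$$
H_1(S_n,L^{\otimes n})\xrightarrow{\ o_n\ }U_{n-1}\to U_n.
$$
We put $o_1=0$. The morphism $\theta$ maps the sequence
$$
0\to L^{\otimes n}\otimes\Lie_n\to L^{\otimes n}\otimes\Ass_n\to L^{\otimes n}\otimes(\Ass_n/\Lie_n)\to0
$$
to the sequence defining $o_n$, inducing $\Id\otimes\varepsilon$ on the quotients. Therefore
\begin{equation}\label{compare}
o_n\circ\varepsilon_*=\beta^L\circ\partial:\ H_1(S_n,L^{\otimes n}\otimes(\Ass_n/\Lie_n))\to U_{n-1}.
\end{equation}
Here $\partial$ is the connecting map to $\FOLie_n(L)$. Its image is $E_n(L)$.

\subsection{Vanishing of the obstructions}

\begin{proposition}\label{obstr}
Let $n\ge2$, and suppose that $o_i=0$ for all $i<n$.

(i) For every intransitive subgroup $K\subset S_n$, the map $o_n$ vanishes on the image of $H_1(K,L^{\otimes n})$. In particular, $o_n=0$ if $n$ is not a power of $p$.

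(ii) If $n=p$ and $L$ satisfies $J_1$, then $o_n=0$.

(iii) If $n=p^r$ with $r\ge2$, then $L$ satisfies $J_r$.

(iv) If $n=p^r$ with $r\ge2$ and $\C$ is quasi-semisimple, then $o_n=0$.
\end{proposition}

\begin{proof}
(i) We may assume that $K=S_a\times S_b$. Since the tensor product is exact, the K\"unneth formula gives
$$
H_1(K,L^{\otimes n})=\bigl(H_1(S_a,L^{\otimes a})\otimes S^bL\bigr)\oplus\bigl(S^aL\otimes H_1(S_b,L^{\otimes b})\bigr).
$$
This is the sum of the images of the homology of $S_a\times1$ and $1\times S_b$. So we may assume that $K=S_{n-1}$. Multiplication $N_{n-1}\otimes L\to N_n$ is $S_{n-1}$-equivariant. Hence on $H_1(S_{n-1},L^{\otimes n})$ the map $o_n$ factors through $o_{n-1}\otimes\Id_L=0$.

(ii) By Lemma \ref{degp}(i), $\varepsilon_*$ is surjective. Now use \eqref{compare}.

(iii) Let $m=n/p$ and $G=S_m\wr S_p=S_m^p\rtimes K$, where $K=S_p$ permutes the blocks of a partition $\Pi$. As $m>1$, the group $K$ is intransitive. Over $G$, the map $\varepsilon$ factors as
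$$
\Ass_n/\Lie_n\xrightarrow{\ \pi_\Pi\ }\Ass_m^{\otimes p}=\kk[G/K]\to\kk.
$$
The homology of $G$ surjects onto that of $S_n$. So by Shapiro's lemma the image of $\varepsilon_*$ lies in the image of $H_1(K,L^{\otimes n})$. By (i) and \eqref{compare}, $\beta^L(E_n(L))$ maps to zero in $U_{n-1}$. But $L\to U_{n-1}$ is injective by assumption.

(iv) With the same notation, we have an exact sequence
$$
H_1(S_m^p,L^{\otimes n})\to H_1(G,L^{\otimes n})\to h(S^mL)\to0.
$$
By Lemma \ref{degp}(ii), the map $H_1(K,L^{\otimes n})=h(L^{\otimes m})\to h(S^mL)$ is surjective. So $H_1(G,L^{\otimes n})$, and hence $H_1(S_n,L^{\otimes n})$, is the sum of the images of the homology of the intransitive groups $S_m^p$ and $K$. Now apply (i).
\end{proof}

\begin{corollary}\label{positive}
If $L$ satisfies $J_1$, then it satisfies $J_2$. If in addition $\C$ is quasi-semisimple, then $L$ is PBW.
\end{corollary}

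\begin{proof}
By parts (i) and (ii) of Proposition \ref{obstr}, $o_n=0$ for $n<p^2$. So part (iii) gives $J_2$. In the quasi-semisimple case, parts (i), (ii) and (iv) give $o_n=0$ for all $n$.
\end{proof}

\section{Pointed objects and central extensions}

\subsection{The algebra of a pointed object}
A {\it pointed object} is an object $Z$ with a nonzero morphism $x:\one\to Z$. Put $X:=Z/\one$. Let
$$
A(Z)=\bigoplus_iA_i:=TZ/\langle[x,Z]\rangle.
$$
This is a graded Hopf algebra in which $Z$ is primitive and $x$ is central, and $A(Z)/\langle x\rangle=TX$. Let $\fa(Z)=\bigoplus_i\fa_i$ be the image of $\FLie(Z)$ in $A(Z)$. Let $\fn_i$ be the kernel of the surjection $\fa_i\to\FLie_i(X)$.

\begin{lemma}\label{flat}
Multiplication by $x$ is injective on $A(Z)$, and $\fn_i$ is contained in the copy of $\one$ spanned by $x^i$.
\end{lemma}

\begin{proof}
Let $R$ be the kernel of $Z^{\otimes i}\to X^{\otimes i}$. The $i$-th tensor power of the complex $\one\to Z$ is a resolution of $X^{\otimes i}$. So $R$ is a quotient of the sum of $i$ copies of $Z^{\otimes(i-1)}$, mapped to $R$ by inserting $x$. The relations identify the two ways of writing a tensor which has $x$ in two places. Hence deleting $x$ is a well defined map $R\to A_{i-1}$. It kills the defining relations of $A_i$, so it induces an inverse to $x:A_{i-1}\to xA_{i-1}$.

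Let $\pi:A(Z)\to TX$ be the projection. An element $u$ of $\fn_i$ is primitive and $\pi(u)=0$, so $(\Id\otimes\pi)\Delta(u)=u\otimes1$. Suppose that $u=x^jv$ with $j<i$. The component of $(\Id\otimes\pi)\Delta(u)$ in $A_j\otimes X^{\otimes(i-j)}$ is $x^j\otimes\pi(v)$. Thus $\pi(v)=0$, and $u$ is divisible by $x^{j+1}$. By induction, $u$ is divisible by $x^i$.
\end{proof}

\begin{definition}
Let $\Lambda(Z)$ be the set of $i\ge2$ such that $x^i\in\fa_i$.
\end{definition}

For $i\ge2$, we have $\fn_i=\one$ if $i\in\Lambda(Z)$, and $\fn_i=0$ otherwise. Since $x$ is central, the surjection $\FOLie_i(Z)\to\fa_i$ factors through $\FOLie_i(X)$, and $\fn_i$ is the image of $E_i(X)$. We obtain a morphism
$$
\lambda_i^Z:E_i(X)\to\one,
$$
which is nonzero exactly when $i\in\Lambda(Z)$. It is natural with respect to morphisms of pointed objects.

\begin{lemma}\label{firststep}
If $x^p\notin\FLie_p(Z)$, then $\Lambda(Z)$ contains no power of $p$.
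\end{lemma}

\begin{proof}
By Lemma \ref{degp}(i),
$$
Z^{\otimes p}/\FLie_p(Z)=S^pZ\oplus(Z^{\otimes p}\otimes Q)_{S_p}.
$$
The second component of $x^p$ is zero, because $Q_{S_p}=0$. So $x^p\ne0$ in $S^pZ$.

For any $V$, the composite $S^pV\to S^p(Z\otimes V)\to S^pZ\otimes S^pV$ is therefore injective. By Lemma \ref{degp}(ii), $h(Z\otimes V)\to h(X\otimes V)$ is surjective. Iterating, we see that $h(Z^{\otimes i})\to h(X^{\otimes i})$ is surjective, and hence so is $h(A_i)\to h(X^{\otimes i})$. Now apply Lemma \ref{degp}(ii) to the sequence $0\to A_{i-1}\to A_i\to X^{\otimes i}\to0$. We find that $S^pA_{i-1}\to S^pA_i$ is injective. Thus $(x^m)^p\ne0$ in $S^pA_m$ for all $m$.

Let $n=pm$ be a power of $p$. Define $\psi:Z^{\otimes n}\to S^pA_m$ as the sum, over all partitions of the $n$ places into $p$ blocks of size $m$, of the product of the $p$ subwords. This map kills the relation which exchanges $x$ with a neighbor. Indeed, the partitions separating the two places cancel, and the others contribute a relation of $A_m$. So $\psi$ is defined on $A_n$. It kills $\fa_n$, since every $\pi_\Pi$ kills $\Lie_n$. But $\psi(x^n)=[S_n:S_m\wr S_p]\,(x^m)^p\ne0$.
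\end{proof}

\subsection{Operadic Lie algebras failing a single identity}

\begin{proposition}\label{extension}
Let $r\ge3$ and $n=p^r$. Suppose that $n\in\Lambda(Z)$, and that $p^s\notin\Lambda(Z)$ for $2\le s<r$. Then the operadic Lie algebra
$$
L:=\fa(Z)\Big/\Bigl(\bigoplus_{i<n}\fn_i\oplus\bigoplus_{i>n}\fa_i\Bigr)
$$
satisfies $J_s$ for all $s\ne r$, but not $J_r$.
\end{proposition}

\begin{proof}
The quotient makes sense because the $\fn_i$ are central. We have $L_i=\FLie_i(X)$ for $i<n$, and $L_n=\fa_n$. On $E_n(L_1)=E_n(X)$ the map $\beta^L$ equals $\lambda_n^Z\ne0$, so $J_r$ fails. For $s>r$, the identity $J_s$ holds for degree reasons.

Let us show by induction on $d$ that $\beta^L|_{E_d(L)}=0$ for $2\le d<n$. By Lemma \ref{elim}(i), it suffices to consider the maps $E_d(L_i)\to L_{di}$. They vanish if $di>n$. They also vanish if $di<n$, because $\FLie(X)$ is a Lie algebra. So let $di=n$. If $\fn_i=0$, the map vanishes because $\fa(Z)$ is a Lie algebra.

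The only remaining case is $i=p$ and $x^p\in\fa_p$. Consider the pointed object $(Z',x'):=(\fa_p,x^p)$, so that $Z'/\one=L_p$. Our map is $\lambda_d^{Z'}$ followed by the homomorphism $A(Z')\to A(Z)$. Since $p^2\notin\Lambda(Z)$, we have $(x')^p\notin\FLie_p(Z')$. So $\lambda_d^{Z'}=0$ by Lemma \ref{firststep}.
\end{proof}

\section{Tensor powers in the higher Verlinde categories}

\subsection{The categories $\Ver_{p^N}$}\label{ver}
Let $T_i$ and $L(i)$ be the indecomposable tilting module and the simple module of highest weight $i$ over $\mathbf{SL}(2)$. We use the following facts from \cite{BEO}, Sections 3 and 4.

There is a chain of finite symmetric tensor categories $\Ver_p\subset\Ver_{p^2}\subset\cdots$, with union $\Ver_{p^\infty}$. For each $N$ there is a $\kk$-linear symmetric monoidal functor $F_N$ from tilting modules to $\Ver_{p^N}$. It is fully faithful on tilting modules with weights $\le p^N-2$. The indecomposable projectives of $\Ver_{p^N}$ are the $F_N(T_i)$ with $p^{N-1}-1\le i\le p^N-2$.

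A complex is called {\it perfect} if it is quasi-isomorphic to a bounded complex of projectives. The principal block of $\Ver_{p^2}$ is that of a Brauer tree algebra, so $\one$ has a periodic projective resolution (see \cite{BE,D}). Thus for some even $d\ge2$ there is a morphism
$$
\zeta:\one\to\one[d]
$$
in $D^b(\Ver_{p^2})$ with perfect cone. We fix such a $\zeta$.

\subsection{Relative projectivity}
Let $\D$ be a finite symmetric tensor category and $P\in\D$ a projective object. The functor $(V,V')\mapsto\Hom(P,V\otimes V')$ extends to an exact functor on $\D\boxtimes\D$ (\cite{EGNO}, Section 1.11), which is represented by a projective object. So there are projectives $P_j,P_j'$ and a natural isomorphism
\begin{equation}\label{box}
\Hom(P,V\otimes V')\cong\bigoplus_j\Hom(P_j,V)\otimes\Hom(P'_j,V').
\end{equation}
Likewise, the restriction of $\Hom(P,?)$ to a tensor subcategory is represented by a projective object of that subcategory.

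Call an $S_n$-object $V$ {\it Young-projective} if, for every projective $P$, the module $\Hom(P,V)$ is a direct summand of a sum of modules induced from Young subgroups. By the above, this property is preserved by tensoring with any $S_n$-object, and by enlarging $\D$. It implies that $V^{S_n}$ is the sum of the images of the relative traces $V^K\to V^{S_n}$ over the Young subgroups $K$.

Let $W=T_{p-1}$ be the Steinberg module, and put $W_r:=F_{r+1}(W)\in\Ver_{p^{r+1}}$. Let $c:\one\to W_r\otimes W_r^*$ be the coevaluation.

\begin{lemma}\label{steinberg}
Let $r\ge1$, $n=p^r$ and $m=p^{r-1}$. Then:

(i) $W_r^{\otimes n}$ is Young-projective;

(ii) $c^m\ne0$ in $S^m(W_r\otimes W_r^*)$.
\end{lemma}

\begin{proof}
Let $n-1\le i\le pn-2$, and write $i=i_0+ni_1$ with $n-1\le i_0\le2n-2$ and $0\le i_1\le p-2$. By Donkin's formula, $T_i=T_{i_0}\otimes T_{i_1}^{(r)}$. Over the $r$-th Frobenius kernel, $T_{i_0}$ is the projective cover of $L(2n-2-i_0)$ (see \cite{J}, II.E.9). So for $0\le\mu_0<n$ and $0\le\mu_1<p$ we have
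$$
\Ext^\bullet(T_i,L(\mu_0+n\mu_1))=
\begin{cases}
\Ext^\bullet(T_{i_1},T_{\mu_1})&\text{if }\mu_0=2n-2-i_0,\\
0&\text{otherwise.}
\end{cases}
$$
Here $T_{i_1}$ and $T_{\mu_1}$ are simple tilting modules. This has three consequences. The functor $\Hom(T_i,?)$ is exact on modules with weights $<pn$. It vanishes on $W^{(r)}=L((p-1)n)$. For a suitable $i$, it does not vanish on $W^{(r-1)}=L((p-1)m)$.

Also, since $(p-1)n\le pn-2$, for $a\le n$ we have an isomorphism of $S_a$-modules
$$
\Hom(F_{r+1}(T_i),W_r^{\otimes a})=\Hom(T_i,W^{\otimes a}).
$$

(i) The functor $\Hom(T_i,?)$ is exact on polynomial representations of $\mathbf{GL}(W)$ of degree $n$. So it is represented by a sum of indecomposable projectives $P(\lambda)$ over the Schur algebra. The weight $\lambda=(n)$ does not occur, because the corresponding simple module is $W^{(r)}$. Now $P(\lambda)$ is a direct summand of the module representing the $\lambda$-weight space. Hence $\Hom(P(\lambda),W^{\otimes n})$ is a direct summand of the permutation module $\kk[S_n/S_\lambda]$. For $\lambda\ne(n)$, this module is induced from a Young subgroup.

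(ii) Write $\mathbb S^mV=(V^{\otimes m})^{S_m}$. The natural map $\mathbb S^mW\to S^mW$ has image $W^{(r-1)}$. So for a suitable $i$, the map from the invariants to the coinvariants of $\Hom(T_i,W^{\otimes m})$ is nonzero. Hence the natural map $\mathbb S^mW_r\to S^mW_r$ is nonzero. But this map is the image of $c^m$ under the morphism $S^m(W_r\otimes W_r^*)\to S^mW_r\otimes(\mathbb S^mW_r)^*$.
\end{proof}

\begin{lemma}\label{free}
Let $I,P$ be projective objects of $\Ver_{p^r}$, and let $a\le p^{r-1}$. Then $\Hom(P,I^{\otimes a})$ is a projective $\kk S_a$-module. In particular, $\FRLie_a(I)=\FLie_a(I)$.
\end{lemma}

\begin{proof}
Let $a\ge2$. By induction on $a$ and \eqref{box}, the module is projective over every Young subgroup. So it suffices to show that $I^{\otimes a}$ is Young-projective. This is automatic if $a$ is not a power of $p$. Let $a=p^s$, where $1\le s<r$. The evaluation $W_s^*\otimes W_s\otimes I\to I$ splits, since $I$ is projective. So $I^{\otimes a}$ is a direct summand of $W_s^{\otimes a}\otimes(W_s^*\otimes I)^{\otimes a}$, and Lemma \ref{steinberg}(i) applies. The last statement follows from \eqref{tate}.
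\end{proof}

\subsection{The functor $E_m$ on the stable category}\label{stable}
Let $\D=\Ver_{p^r}$, let $P\in\D$ be projective, and let $m\le p^{r-1}$. For a bounded complex $X$ in $\D$, put $M_m(X):=\Hom(P,X^{\otimes m})$. This functor preserves quasi-isomorphisms, so it gives a (non-additive) functor $M_m:D^b(\D)\to D^b(\kk S_m)$.

\begin{lemma}\label{invert}
Let $\phi:X\to X'$ be a morphism in $D^b(\D)$ with perfect cone. Then $M_m(\phi)\otimes\Lie_m$ has perfect cone. If $m=p$, so does $M_m(\phi)$.
\end{lemma}

\begin{proof}
We may assume that $\phi$ is an inclusion of complexes and that $I=X'/X$ is a bounded complex of projectives. Then $M_m(X')/M_m(X)$ is filtered by the complexes induced from the $S_a\times S_b$-complexes $\Hom(P,I^{\otimes a}\otimes X^{\otimes b})$, where $a+b=m$ and $a\ge1$. By \eqref{box} and Lemma \ref{free}, their terms are sums of outer tensor products of a projective $S_a$-module with an $S_b$-module. Such a product becomes projective after tensoring with $\Lie_m$, which is free over $S_b$. If $m=p$, it is already projective.
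\end{proof}

The stable category $\Stab(\D)$ of $\D$ modulo projectives is the quotient of $D^b(\D)$ by the perfect complexes (\cite{Ri}). It is a tensor triangulated category. By Lemma \ref{invert}, the Tate hypercohomology
$$
\mathcal E_m(X):=\widehat H^{-1}(S_m,M_m(X)\otimes\Lie_m)
$$
is a functor on $\Stab(\D)$. By \eqref{tate}, $\mathcal E_m(X)=\Hom(P,E_m(X))$ for $X\in\D$.

Now let $P$ be the projective cover of $\one$. Since $M_m(X[i])=M_m(X)\otimes\sgn^{\otimes i}[mi]$, we have
\begin{equation}\label{shift}
\mathcal E_m(\one[i])=\widehat H^{mi-1}(S_m,\Lie_m\otimes\sgn^{\otimes i}).
\end{equation}
Up to sign, $\mathcal E_m(\zeta[i])$ is multiplication by the class
$$
f_m:=M_m(\zeta)\in H^{md}(S_m,\kk).
$$
For $m=p^s$, let $D_s=(\mathbb Z/p)^s\subset S_m$ be the group of translations of $\mathbb F_p^s$.

\begin{lemma}\label{nonnil}
For $m=p^s$ with $1\le s<r$, the restriction of $f_m$ to $D_s$ is not nilpotent.
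\end{lemma}

\begin{proof}
A subgroup of order $p$ in $D_s$ acts by cyclically permuting $p$ blocks of size $m/p$. So the restriction of $f_m$ to it is the restriction of $M_p(\zeta^{\otimes m/p})$. The morphism $\zeta^{\otimes m/p}$ has perfect cone in $\Ver_{p^2}$. Hence, by Lemma \ref{invert} for $\Ver_{p^2}$, this restriction is invertible in Tate cohomology.
\end{proof}

\section{The higher Jacobi identities}

\subsection{Auxiliary results on the cohomology of the Lie representation}
Let $m=p^s$ with $s\ge2$. Let $\mathcal P$ be the complex of proper nontrivial partitions of $[1,m]$. Its reduced cohomology is $\Lie_m\otimes\sgn$, in degree $m-3$. The fixed subcomplex $\mathcal B$ of $D_s$ is the Tits building of $GL_s(\mathbb F_p)$. Its reduced cohomology is the Steinberg module ${\rm St}$, in degree $s-2$. Restriction to $D_s$ and to $\mathcal B$ gives maps
$$
\rho:\widehat H^i(S_m,\Lie_m\otimes\sgn^{\otimes j})\to\widehat H^{i+m-1-s}(D_s,\kk)\otimes{\rm St},\qquad j=0,1,
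$$
and similarly in ordinary cohomology. They are compatible with multiplication by $H^\bullet(S_m,\kk)$ and $H^\bullet(S_m,\sgn)$. We need two known results.

(a) The main theorem of \cite{AD} (see also \cite{ADL}) says that the map of reduced homotopy orbit spaces
$$
(S^m\wedge\mathcal B^\diamond)_{h(D_s\rtimes GL_s(\mathbb F_p))}\to(S^m\wedge\mathcal P^\diamond)_{hS_m}
$$
is an isomorphism on mod $p$ homology. Here $\diamond$ is the unreduced suspension, and $S^m$ is the one-point compactification of the permutation representation $\mathbb R^m$. In other words,
$$
H^i(S_m,\Lie_m)\cong H^{i+m-1-s}(D_s\rtimes GL_s(\mathbb F_p),{\rm St}\otimes\sgn).
$$
Since ${\rm St}$ is projective over $GL_s(\mathbb F_p)$, restriction to $D_s$ is injective on the right hand side. So $\rho$ is injective on $H^\bullet(S_m,\Lie_m)$.

(b) Let $p$ be odd. By \cite{BM}, Construction 1.20 and Theorem 1.22 (for one generator of degree $2$), the space $H^\bullet(S_m,\Lie_m\otimes\sgn)$ has a basis labeled by the sequences of integers $(i_1,\dots,i_s)$ such that
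$$
i_j\equiv0\text{ or }1\pmod{2p-2},\qquad i_j<pi_{j+1}\ \ (j<s),\qquad i_s\le2p-3.
$$
Such a sequence has cohomological degree $m-1-\sum_j(i_j-1)$. The conditions force $i_j\le1$ for all $j$. Hence $H^{m-1}(S_m,\Lie_m\otimes\sgn)$ is one-dimensional.

When $m$ is a power of $p$, the sum $\nu_m\in\Ass_m$ of all words lies in $\Lie_m$. Indeed, it is the multilinear part of the primitive element $(z_1+\dots+z_m)^m$.

\begin{lemma}\label{cohom}
Let $m=p^s$ with $s\ge2$. Let $f\in H^\bullet(S_m,\kk)$ be a homogeneous class whose restriction to $D_s$ is not nilpotent. Suppose that $f\alpha=f^2\alpha'$, where
$$
\alpha\in H^{m-1}(S_m,\Lie_m\otimes\sgn),\qquad \alpha'\in\widehat H^{i}(S_m,\Lie_m\otimes\sgn),\quad i<-m.
$$
Then $\alpha=0$.
\end{lemma}

\begin{proof}
First, $\rho$ is injective on $H^{m-1}(S_m,\Lie_m\otimes\sgn)$. For $p=2$ this is (a). For odd $p$, let $e\in H^{m-1}(S_m,\sgn)$ be the Euler class of $\mathbb R^m/\mathbb R$. Its restriction to $D_s$ is a product of first Chern classes of nontrivial characters, so it is not a zero divisor. By (a), $\rho(e\nu_m)=e\rho(\nu_m)\ne0$. Now use (b).

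Next, let $u\in\widehat H^\bullet(D_s,\kk)$ have negative degree. We claim that every multiple of $u$ by a class in $H^\bullet(D_s,\kk)$ which has nonnegative degree is zero (cf. \cite{BC}). Since $s\ge2$, the ring $H^\bullet(D_s,\kk)$ has a regular sequence $t_1,t_2$ of classes of even degree greater than $|\deg u|$. From $t_2(t_1u)=t_1(t_2u)$ we get $t_1u\in t_1H^\bullet(D_s,\kk)$. So $t_1u=0$ for degree reasons. Hence $t_1$ kills all multiples of $u$. As $t_1$ is not a zero divisor in nonnegative degrees, the claim follows.

The class $\rho(\alpha')$ has negative degree, so $f\rho(\alpha)=f^2\rho(\alpha')=0$. A non-nilpotent homogeneous element of $H^\bullet(D_s,\kk)$ is not a zero divisor. Thus $\rho(\alpha)=0$, and $\alpha=0$.
\end{proof}

\subsection{Construction of the pointed object}

\begin{proposition}\label{Y}
Let $r\ge3$. There is a pointed object $(Y,y)$ in $\D=\Ver_{p^r}$ such that:

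(i) $y\otimes y:\one\to Y\otimes Y$ factors through a projective object of $\D$;

(ii) $p^s\notin\Lambda(Y)$ for $2\le s<r$.
\end{proposition}

\begin{proof}
Choose a distinguished triangle
$$
\one[-d]\xrightarrow{\ \zeta^2\ }\one[d]\xrightarrow{\ q\ }Y\to\one[1-d]
$$
in $\Stab(\D)$, and put $y=q\circ\zeta$. Represent $Y$ and $y$ by an object and a morphism of $\D$. Let $I$ be the injective hull of $\one$, which is projective. Adding $I$ to $Y$ if necessary, we may assume that $y\ne0$ in $\D$.

(i) In the stable category, $y\otimes y=(\Id\otimes q)\circ(q\otimes\Id)\circ(\zeta\otimes\zeta)$. Up to sign, $(q\otimes\Id)\circ(\zeta\otimes\zeta)$ is a shift of $q\circ\zeta^2=0$.

(ii) Let $m=p^s$ and $X=Y/\one$. Since $I$ is injective, there is a morphism of pointed objects $Y\to I$. It induces the connecting morphism $\delta:X\to I/\one=\one[1]$ of the triangle $\one\to Y\to X\to\one[1]$. By naturality,
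$$
\lambda_m^Y=\lambda_m^I\circ E_m(\delta).
$$
In the stable category, $q[1]\circ\zeta[1]\circ\delta=y[1]\circ\delta=0$. So there is a morphism $g:X\to\one[1-d]$ with
$$
\zeta[1]\circ\delta=\zeta^2[1]\circ g.
$$

Now apply the functor $\mathcal E_m$ of Subsection \ref{stable}. For $u\in\mathcal E_m(X)$, put $\alpha=\mathcal E_m(\delta)u$ and $\alpha'=\mathcal E_m(g)u$. By \eqref{shift}, these are classes in $\widehat H^\bullet(S_m,\Lie_m\otimes\sgn)$ of degrees $m-1$ and $m(1-d)-1<-m$. They satisfy $f_m\alpha=\pm f_m^2\alpha'$. By Lemmas \ref{nonnil} and \ref{cohom}, $\alpha=0$.

Thus $\Hom(P,\lambda_m^Y)=0$, where $P$ is the projective cover of $\one$. Since the target of $\lambda_m^Y$ is $\one$, this means that $\lambda_m^Y=0$.
\end{proof}

\begin{proposition}\label{Z}
Let $r\ge3$, and let $(Y,y)$ be as in Proposition \ref{Y}. Consider the pointed object
$$
Z:=W_r\otimes W_r^*\otimes Y\in\Ver_{p^{r+1}},\qquad x:=c\otimes y.
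$$
Then $p^s\notin\Lambda(Z)$ for $2\le s<r$, and $p^r\in\Lambda(Z)$.
\end{proposition}

\begin{proof}
Put $V=W_r\otimes W_r^*$. The element $c\otimes y$ is central in $SV\otimes A(Y)$, so there is a homomorphism $A(Z)\to SV\otimes A(Y)$. It maps $\fa_i(Z)$ into $S^iV\otimes\fa_i(Y)$, and $x^i$ to $c^i\otimes y^i$. Let $i=p^s$ with $2\le s<r$. Then $c^i\ne0$ by Lemma \ref{steinberg}(ii), and $y^i\notin\fa_i(Y)$ by Proposition \ref{Y}(ii). Hence $x^i\notin\fa_i(Z)$.

Now let $n=p^r$. We will show that $x^n\in\FLie_n(Z)$. This means that $x^{\otimes n}\otimes\nu_n$ lies in the image of the norm of $S_n$ on $Z^{\otimes n}\otimes\Lie_n$.

We claim that $\xi:=y^{\otimes n}\otimes\nu_n$ lies in the image of the norm of every Young subgroup $S_a\times S_b$. Let $y',y''$ be the two copies of $y$ in $Y\oplus Y$. The claim says that the component of $(y'+y'')^n$ of bidegree $(a,b)$ lies in $\FLie(Y\oplus Y)$.

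By Jacobson's formula, this component is a linear combination of powers $u^{p^j}$, where $u$ is a Lie monomial involving both $y'$ and $y''$. Such a monomial has length $\ell\ge2$, so $p^j\le p^{r-1}$. The morphism $u:\one\to\FLie(Y\oplus Y)$ factors through $y^{\otimes\ell}$. By Proposition \ref{Y}(i), it therefore factors through a morphism $v:\one\to I$, where $I$ is a projective object of $\Ver_{p^r}$. By Lemma \ref{free},
$$
v^{p^j}\in\FRLie_{p^j}(I)=\FLie_{p^j}(I).
$$
The homomorphism $TI\to T(Y\oplus Y)$ maps $\FLie(I)$ into $\FLie(Y\oplus Y)$. So $u^{p^j}\in\FLie(Y\oplus Y)$, which proves the claim.

Let $K$ be a Young subgroup. By the claim, $(V^{\otimes n})^K\otimes\xi$ lies in the image of the norm of $K$ on $Z^{\otimes n}\otimes\Lie_n$. Apply the relative trace ${\rm Tr}_K^{S_n}$. Since $\xi$ is $S_n$-invariant, we find that ${\rm Tr}_K^{S_n}\bigl((V^{\otimes n})^K\bigr)\otimes\xi$ lies in the image of the norm of $S_n$.

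By Lemma \ref{steinberg}(i), $V^{\otimes n}$ is Young-projective. So the images of these relative traces add up to $(V^{\otimes n})^{S_n}$, which contains $c^{\otimes n}$. Hence $x^{\otimes n}\otimes\nu_n=c^{\otimes n}\otimes\xi$ lies in the image of the norm, as required.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $p$ be any prime.

(i) An operadic Lie algebra in a symmetric tensor category of characteristic $p$ is a Lie algebra if and only if it satisfies $J_1$ and $J_r$ for all $r\ge3$.

(ii) These identities are independent. Namely, if $r=1$ or $r\ge3$, then $\Ver_{p^{r+1}}$ contains a nilpotent operadic Lie algebra of finite length which satisfies $J_s$ for all $s\ne r$, but not $J_r$.

(iii) In a quasi-semisimple symmetric tensor category of characteristic $p$, an operadic Lie algebra is PBW if and only if it is a Lie algebra, if and only if it satisfies $J_1$.
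\end{theorem}

\begin{proof}
(i) By Corollary \ref{positive}, $J_1$ implies $J_2$. By Lemma \ref{elim}(ii) and induction on $n$, the identities $J_r$ for all $r\ge1$ imply that $\beta^L|_{E_n(L)}=0$ for all $n$. The converse holds by definition.

(ii) For $r\ge3$, combine Propositions \ref{extension} and \ref{Z}. For $r=1$, take $\FOLie(V)_{\le p}$ for an object $V\in\Ver_p$ with $E_p(V)\ne0$. This example is from \cite{E}, Subsection 4.4 and Corollary 6.5.

(iii) This follows from Corollary \ref{positive} and the implications (1)$\Rightarrow$(2)$\Rightarrow$(3).
\end{proof}

\begin{corollary}
For every $p$ and every $N\ge4$, the category $\Ver_{p^N}$ contains an operadic Lie algebra which satisfies the $p$-Jacobi identity but is not a Lie algebra. In particular, this algebra does not embed into an associative algebra. In $\Ver_{p^\infty}$, Lie algebras are not defined by any finite set of the identities $\beta^L|_{E_n(L)}=0$.
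\end{corollary}

\begin{proof}
For the first statement, take $r=3$ in Theorem \ref{main}(ii). For the last one, note that the algebra of Proposition \ref{extension} satisfies $\beta^L|_{E_n(L)}=0$ for all $n<p^r$.
\end{proof}

Together with Theorem 6.6 of \cite{E}, this decides whether (3) implies (2) in $\Ver_{p^N}$ for all $N$ except $2$ and $3$. We have not been able to settle these two cases.

\begin{question}
Does the $p$-Jacobi identity define Lie algebras in $\Ver_{p^2}$ and $\Ver_{p^3}$? More generally, for $N\ge2$, do the identities $J_r$ with $r<N$ suffice in $\Ver_{p^N}$?
\end{question}

\end{document}
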